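\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathfrak M}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{A short proof of posterior contraction in the Shape Invariant Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown periodic function is observed $n$ times in white noise, each time after a random translation whose law is also unknown. Bontemps and Gadat proved that, under a random Fourier series prior on the function and a Dirichlet process prior on this law, the posterior contracts at a polynomial Hellinger rate around the distribution of the data. We give a short, self-contained proof of their theorem. The main step is to let the translation take complex values in the Gaussian likelihood ratio, which shows that only a few Fourier coefficients of its law matter. The same proof shows that a single choice of the prior variance adapts to every smoothness $s>0$, whereas the original theorem gives adaptation for $1\le s\le 3$.
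\end{abstract}

\section{Introduction}

The Shape Invariant Model describes noisy curves that are random translates of one common shape. It is the simplest of the deformation models used in curve registration and image analysis, and it is also studied under the name of multi-reference alignment. Rates for estimating the shape are available when the law of the translations is known \cite{BiG}, and in particular when it is uniform \cite{BNR,DFZ}.

Bontemps and Gadat \cite{BG1} treated the case where both the shape and this law are unknown. For a shape of Sobolev smoothness $s$, they obtained the posterior contraction rate $n^{-s/(2s+2)}\log n$ for the distribution of one curve. Their work also appears in \cite{BG0,BG14}, and its estimates are reused in \cite{BG2}. We are not aware of another proof.

The argument of \cite{BG1} verifies the conditions of the general theorem of \cite{GGV} by adapting finite mixture techniques to a growing dimension. For the entropy, it builds Hellinger brackets, truncates the sample space by a chi-square tail inequality, expands the Gaussian kernel, and controls the remainder by a volume estimate. For the prior mass, it bounds three Hellinger distances, separates the atoms of a discrete mixing law, and applies a lemma on Dirichlet vectors. It then passes to Kullback--Leibler neighbourhoods through a theorem of Wong and Shen \cite{WS}, whose hypothesis is checked with Rice's formula.

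Our aim is to show that these steps can be avoided. We work with densities relative to the pure noise. The likelihood ratio of a translated trigonometric polynomial is an entire function of the translation, and its $L^1$ norm along a horizontal line is an explicit Gaussian integral. Moving a contour then shows that the model depends, up to a negligible error, on a short list of Fourier coefficients. This one estimate serves twice. The covering becomes a grid on these coefficients, and the prior mass becomes the probability that they fall near their true values. A direct $\chi^2$ inequality completes the argument.

Several ingredients come from earlier work. We keep from \cite{BG1} the form of the sieve and the matching of trigonometric moments by Carath\'eodory's theorem, which adapts an idea of \cite{GV}. The three-condition scheme is that of \cite{GGV}, and we run it with Walker's square root argument \cite{W,WLP}. Bounding power divergences between Gaussian mixtures by convexity is standard; see \cite{JPW}. So is the contour shift for Fourier coefficients of analytic functions. The contribution here is to apply that shift to the likelihood ratio in $L^1$, and to reduce the whole proof to the resulting estimate. Apart from textbook facts, the only result we quote is Sethuraman's representation of the Dirichlet process \cite{S}.

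Section \ref{sec:model} sets out the model, the prior and the results. Section \ref{sec:metric} states three estimates, from which Section \ref{sec:proof} derives the theorems. Some remarks follow in Section \ref{sec:end}. The appendices prove the general contraction bound and the three estimates.

\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Shape Invariant Model.}
Let $\M$ be the set of probability measures on $[0,1]$. Given a $1$-periodic complex function $f^0$ and $g^0\in\M$, the data are
\[
dY_j(x)=f^0(x-\tau_j)\,dx+dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n.
\]
The shifts $\tau_j$ have law $g^0$, the $W_j$ are standard complex Brownian motions, and all are independent. The normalisation is $W_j(1)\sim\mathcal N_\C(0,1)$, where $\mathcal N_\C(0,\xi^2)$ has density $(\pi\xi^2)^{-1}e^{-|z|^2/\xi^2}$ on $\C$.

\paragraph{Fourier analysis.}
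We identify a shape $f$ with its sequence of Fourier coefficients $\theta\in\ell_2(\Z)$, and $f^0$ with $\theta^0$. The norm of $\ell_2(\Z)$ is $\|\cdot\|$, and $\cH_s$ is the space where $\|\theta\|_{\cH_s}^2:=\sum_k(1+|k|^{2s})|\theta_k|^2$ is finite. Translation by $t$ is the isometry
\[
(\theta\bullet t)_k:=\theta_ke^{-2\pi ikt}.
\]
An observed curve is likewise identified with its Fourier coefficients $y=(y_k)_{k\in\Z}$. These are $\theta^0\bullet\tau$ plus a sequence of independent $\mathcal N_\C(0,1)$ variables, whose law we call $Q$.

\paragraph{Mixture model.}
For $u\in\ell_2(\Z)$, set $X_u(y):=2\,\mathrm{Re}\sum_k\bar u_ky_k$, with the value $0$ on the $Q$-null set where the series diverges. Under $Q$ this variable is $\mathcal N(0,2\|u\|^2)$, so
\begin{equation}\label{eq:gauss}
\int e^{X_u}\,dQ=e^{\|u\|^2}.
\end{equation}
The noise shifted by $u$ has $Q$-density $L_u:=e^{X_u-\|u\|^2}$. The law of a curve with parameters $(\theta,g)$ therefore has the positive density
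\[
p_{\theta,g}:=\int_0^1L_{\theta\bullet t}\,dg(t).
\]
We put $p_0:=p_{\theta^0,g^0}$ and write $\E_0$ for expectation when $Y_1,\dots,Y_n$ are i.i.d.\ with density $p_0$. The norm $\|\cdot\|_1$ is that of $L^1(Q)$. The Hellinger distance $d_H$ and the divergence $\chi^2$ are recalled in Appendix \ref{app:A}.

\subsection{A general contraction bound}

We use the following variant of \cite[Theorem 2.1]{GGV}. It is not new in substance, and its short proof is in Appendix \ref{app:A}.

\begin{theorem}\label{th:general}
Let $\Pi$ be a prior on a jointly measurable family of positive $Q$-densities. Let $\epsilon,C>0$ and $T:=n\epsilon^2$. Suppose that, for some measurable set $S$,
\begin{enumerate}
\item[(a)] $\Pi\big(p:\chi^2(p_0,p)\le C\epsilon^2\big)\ge e^{-CT}$;
\item[(b)] $\Pi(S^c)\le e^{-5CT}$;
\item[(c)] $S$ is a union of at most $e^{CT}$ measurable cells of $L^1(Q)$-diameter at most $\epsilon^2$.
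\end{enumerate}
Then, with $M:=1+\sqrt{7C}$,
\[
\E_0\,\Pi\big(d_H(p,p_0)>M\epsilon\mid Y_1,\dots,Y_n\big)\le 2e^{-CT}.
\]
\end{theorem}

\subsection{Bayesian prior}

The prior $\Pi_n$ is that of \cite{BG1}. It makes $\theta$ and $g$ independent.

\paragraph{Prior on $f$.}
A frequency cut-off $\Lambda$ is drawn from a law $\lambda$ on $\{1,2,\dots\}$ which satisfies, for some $\rho\in(1,2)$ and $c_1,c_2>0$,
\[
e^{-c_1j^2\log^\rho j}\lesssim\lambda(j)\lesssim e^{-c_2j^2\log^\rho j}.
\]
Given $\Lambda$, the $\theta_k$ with $|k|\le\Lambda$ are independent $\mathcal N_\C(0,\xi_n^2)$ variables, and the others vanish. Here and below, $\lesssim$ hides a constant that depends at most on $s$, $\lambda$, the measure $\alpha$ introduced next, and an upper bound for $\|\theta^0\|_{\cH_s}$.

\paragraph{Prior on $g$.}
The law of $g$ is the Dirichlet process $D_\alpha$, where the finite measure $\alpha$ has a positive continuous density on $[0,1]$. Put $a:=\alpha([0,1])$. By \cite{S}, $D_\alpha$ is the law of
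\begin{equation}\label{eq:stick}
g=\sum_{j\ge1}V_j\prod_{r<j}(1-V_r)\,\delta_{Z_j},
\end{equation}
where $V_j\sim\mathrm{Beta}(1,a)$ and $Z_j\sim\alpha/a$ are all independent.

\subsection{Main results}

The statement to be proved is Theorem 2.2 of \cite{BG1}.

\begin{theorem}[Bontemps and Gadat]\label{th:BG}
Let $f^0\in\cH_s$ with $s\ge1$, and let $g^0\in\M$. For $M$ large enough,
\[
\Pi_n\big(d_H(p_{\theta,g},p_0)\le Mr_n\mid Y_1,\dots,Y_n\big)\longrightarrow1
\]
in probability under the true law, in each of the following cases.
\begin{enumerate}
\item[(i)] Non-adaptive prior: $\xi_n^2=n^{-2/(2s+2)}$ and $r_n=n^{-s/(2s+2)}\log n$.
\item[(ii)] Adaptive prior: $\xi_n^2=n^{-1/4}(\log n)^{-3/2}$, with $r_n=n^{-s/(2s+2)}\log n$ if $1\le s\le3$ and $r_n=n^{-3/8}\log n$ if $s\ge3$.
\end{enumerate}
\end{theorem}

It is easier to treat all variances at once, and we obtain both cases from the next result.

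\begin{theorem}\label{th:main}
Let $f^0\in\cH_s$ with $s>0$, and let $g^0\in\M$. Assume that $\xi_n\log^2n\to0$ and $n\xi_n^2\to\infty$, and set
\begin{equation}\label{eq:rate}
\epsilon_n:=\max\left\{\Big(\frac{\log^\rho n}{n}\Big)^{s/(2s+2)},\ \frac1{\sqrt{n\xi_n^2}}\right\}.
\end{equation}
There is a constant $M$ such that, for all large $n$,
\[
\E_0\,\Pi_n\big(d_H(p_{\theta,g},p_0)>M\epsilon_n\mid Y_1,\dots,Y_n\big)\le2e^{-n\epsilon_n^2}.
\]
\end{theorem}

The exponent $3/8$ in Theorem \ref{th:BG} comes from the second term of \eqref{eq:rate}. With $\xi_n=(\log n)^{-3}$ this term is negligible, so one prior gives the exponent $s/(2s+2)$ for every $s>0$.

\section{Metric description of the model}\label{sec:metric}

The three propositions of this section are proved in Appendix \ref{app:B}. For integers $\ell,N\ge1$ and a real $w\ge1$, define
\[
\Theta(\ell,w):=\{\theta:\ \theta_k=0\text{ for }|k|>\ell,\ \|\theta\|\le w\},
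\]
\[
\hat g(m):=\int_0^1e^{2\pi imt}\,dg(t),\qquad
\Delta_N(g,g'):=\max_{1\le m\le N}|\hat g(m)-\hat g'(m)|.
\]

\subsection{Dependence on the law of the shifts}

The first estimate is the main one. It says that frequencies of $g$ well above $\ell w$ have almost no effect on the observations.

\begin{proposition}\label{pr:fourier}
For $\theta\in\Theta(\ell,w)$ and $g,g'\in\M$,
\[
\|p_{\theta,g}-p_{\theta,g'}\|_1\le15\,\ell w\left(\Delta_N(g,g')+2e^{-N/(\ell w)}\right).
\]
\end{proposition}

\subsection{Chi-square neighbourhoods}

The second estimate separates the error on the shape from the error on the shifts. The square root in its last term is harmless, because Proposition \ref{pr:fourier} can make that term very small.

\begin{proposition}\label{pr:chi}
For $\theta,\theta'\in\ell_2(\Z)$ and $g,g'\in\M$,
\[
\chi^2(p_{\theta',g'},p_{\theta,g})\le e^{2\|\theta-\theta'\|^2}-1+e^{6(\|\theta\|+\|\theta'\|)^2}\,\|p_{\theta,g}-p_{\theta,g'}\|_1^{1/2}.
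\]
\end{proposition}

Taking $g=g'$, and using \eqref{eq:dist} and $e^x-1\le2x$ on $[0,1]$, we get
\begin{equation}\label{eq:lip}
\|p_{\theta,g}-p_{\theta',g}\|_1\le2\|\theta-\theta'\|\qquad\text{when }\|\theta-\theta'\|\le1/2 .
\end{equation}

\subsection{Fourier coefficients of the Dirichlet process}

The third estimate is a quantitative form of the usual proof that a stick-breaking prior has full support.

\begin{proposition}\label{pr:DP}
There is a constant $K$, depending only on $\alpha$, such that for all $g^0\in\M$, $N\ge1$ and $0<\delta\le1/2$,
\[
D_\alpha\big(g:\Delta_N(g,g^0)\le\delta\big)\ge(\delta/N)^{KN}.
\]
\end{proposition}

\section{Proof of Theorems \ref{th:BG} and \ref{th:main}}\label{sec:proof}

We work under the assumptions of Theorem \ref{th:main}, with $n$ large. Put $T:=n\epsilon_n^2$. By \eqref{eq:rate},
\begin{equation}\label{eq:T}
n^{1/(s+1)}\le T\le n,\qquad \xi_n^{-2}\le T,\qquad \epsilon_n^{-2/s}\log^\rho n\le T.
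\end{equation}
The same parameters will serve for all three conditions of Theorem \ref{th:general}:
\[
\ell:=\lfloor\sqrt T\rfloor,\qquad w:=\frac{\sqrt T}{\log^2n},\qquad N:=\Big\lceil\frac{3T}{\log n}\Big\rceil,\qquad S:=\Theta(\ell,w)\times\M.
\]
They tend to infinity and are at most $n$, and $(\ell+N)\log n\lesssim T$. Moreover $\ell w\le n/\log^2n$ and $N/(\ell w)\ge3\log n$. Proposition \ref{pr:fourier} thus gives
\begin{equation}\label{eq:key}
\theta\in\Theta(\ell,w),\quad\Delta_N(g,g')\le n^{-3}\quad\Longrightarrow\quad\|p_{\theta,g}-p_{\theta,g'}\|_1\le45\,\ell w\,n^{-3}\le n^{-2}.
\end{equation}

\subsection{Checking the conditions of Theorem \ref{th:general}}

\paragraph{(a) Prior mass.}
Let $\ell_0:=\lceil\epsilon_n^{-1/s}\rceil$. By \eqref{eq:T}, $\ell_0^2\log^\rho n\le4T$, and hence $\ell_0\le\ell$. Let $B$ be the set of $(\theta,g)$ such that
\[
|\theta_k-\theta^0_k|\le1/n\ \text{ for }|k|\le\ell_0,\qquad\theta_k=0\ \text{ for }|k|>\ell_0,\qquad\Delta_N(g,g^0)\le n^{-3}.
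\]
On $B$ we have
\[
\|\theta-\theta^0\|^2\le(2\ell_0+1)n^{-2}+\ell_0^{-2s}\|\theta^0\|_{\cH_s}^2\lesssim\epsilon_n^2 .
\]
In particular $\|\theta\|\le\|\theta^0\|+1\le w$, so \eqref{eq:key} applies. Proposition \ref{pr:chi} then yields
\[
\chi^2(p_0,p_{\theta,g})\lesssim\epsilon_n^2+n^{-1}\lesssim\epsilon_n^2\qquad\text{on }B.
\]
Given $\Lambda=\ell_0$, the condition on $\theta$ defines a polydisc of volume $(\pi n^{-2})^{2\ell_0+1}$. Since $\xi_n\le1$, the Gaussian density is at least $\pi^{-(2\ell_0+1)}e^{-(\|\theta^0\|+1)^2/\xi_n^2}$ there. Together with Proposition \ref{pr:DP}, this shows that
\[
\Pi_n(B)\ge\lambda(\ell_0)\;n^{-2(2\ell_0+1)}\,e^{-(\|\theta^0\|+1)^2/\xi_n^2}\;n^{-4KN}.
\]
Therefore
\[
-\log\Pi_n(B)\lesssim\ell_0^2\log^\rho n+\xi_n^{-2}+(\ell+N)\log n\lesssim T,
\]
and (a) holds for every large enough constant $C$.

\paragraph{(b) Mass outside the sieve.}
If $j>\ell$, then $j^2$ is an integer larger than $T$. Comparison with a geometric series gives
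\[
\Pi_n(\Lambda>\ell)\lesssim\sum_{j>\ell}e^{-c_2j^2\log^\rho\ell}\lesssim e^{-c_2T\log^\rho\ell}.
\]
For $|k|\le\Lambda$, the variable $|\theta_k|^2/\xi_n^2$ is standard exponential, so $e^{|\theta_k|^2/(2\xi_n^2)}$ has mean $2$. By Markov's inequality,
\[
\Pi_n(\Lambda\le\ell,\ \|\theta\|>w)\le2^{2\ell+1}e^{-w^2/(2\xi_n^2)}=2^{2\ell+1}\exp\Big(-\frac{T}{2(\xi_n\log^2n)^2}\Big).
\]
As $\ell\to\infty$, $\ell\le T$ and $\xi_n\log^2n\to0$, we find $T^{-1}\log\Pi_n(S^c)\to-\infty$. Thus (b) holds for any fixed $C$ once $n$ is large.

\paragraph{(c) Covering of the sieve.}
Partition $\C$ into squares of side $n^{-3}/2$. Put two points of $S$ in the same cell when each of the $2\ell+1+N$ coordinates
\[
\theta_{-\ell},\dots,\theta_\ell,\ \hat g(1),\dots,\hat g(N)
\]
lies in the same square for both. These coordinates have modulus at most $w\le\sqrt n$, so each visits at most $n^8$ squares. The logarithm of the number of cells is therefore at most $8(2\ell+1+N)\log n\lesssim T$.

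If $(\theta,g)$ and $(\theta',g')$ share a cell, then $\|\theta-\theta'\|\le\sqrt{2\ell+1}\,n^{-3}\le n^{-2}$ and $\Delta_N(g,g')\le n^{-3}$. By \eqref{eq:lip} and \eqref{eq:key},
\[
\|p_{\theta,g}-p_{\theta',g'}\|_1\le3n^{-2}\le\epsilon_n^2 .
\]
Hence (c) holds for every large enough constant $C$.

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $C\ge1$ large enough for (a) and (c). Then (b) holds for large $n$, and Theorem \ref{th:general} applies with $\epsilon=\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BG}]
Both variances satisfy the assumptions of Theorem \ref{th:main}, so it is enough to check that $\epsilon_n\le r_n$ for large $n$. Since $\rho<2$, the first term of \eqref{eq:rate} is at most $n^{-s/(2s+2)}\log n$. The second term equals $n^{-s/(2s+2)}$ in case (i), and $n^{-3/8}(\log n)^{3/4}$ in case (ii). Finally, $s/(2s+2)\le3/8$ exactly when $s\le3$.
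\end{proof}

\section{Concluding remarks}\label{sec:end}

None of the constants depends on $g^0$, so Theorem \ref{th:main} holds uniformly over $\M$ and over balls of $\cH_s$.

The proof also locates the source of the exponent $s/(2s+2)$ in the upper bound. Near the truth $\|\theta\|$ is bounded, so Proposition \ref{pr:fourier} needs only $O(\ell_0\log n)$ coefficients of $g$. By Proposition \ref{pr:DP}, these cost $O(\ell_0\log^2n)$ in logarithmic prior mass. This is much less than $-\log\lambda(\ell_0)$, which is of order $\ell_0^2\log^\rho\ell_0$. The exponent thus reflects the light tail of $\lambda$ and not the lack of knowledge of $g^0$. We prove no lower bound and make no claim that this rate is minimax.

\appendix

\section{Probability distances and proof of Theorem \ref{th:general}}\label{app:A}

For positive $Q$-densities $p$ and $q$, we use
\[
d_H^2(p,q):=\int(\sqrt p-\sqrt q)^2\,dQ=2-2\int\sqrt{pq}\,dQ,\qquad
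\chi^2(p,q):=\int\frac{(p-q)^2}{q}\,dQ=\int\frac{p^2}{q}\,dQ-1 .
\]
The bound $(\sqrt p-\sqrt q)^2\le|p-q|$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dist}
d_H^2(p,q)\le\|p-q\|_1\le\chi^2(p,q)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:general}]
Write
\[
R_j(p):=\prod_{r\le j}\frac{p(Y_r)}{p_0(Y_r)},\qquad I_j(G):=\int_GR_j\,d\Pi,\qquad I:=\int R_n\,d\Pi .
\]
The posterior mass of $A:=\{p:d_H(p,p_0)>M\epsilon\}$ is $I_n(A)/I$.

\emph{Denominator.} Let $U$ be the set in (a). Jensen's inequality gives $I^{-1}\le\Pi(U)^{-2}\int_UR_n^{-1}d\Pi$. On $U$ we have $\E_0R_n(p)^{-1}=(1+\chi^2(p_0,p))^n\le e^{CT}$. Hence $\E_0I^{-1}\le e^{2CT}$.

\emph{Numerator.} We follow \cite{W,WLP}. Let $G$ be the intersection of $A$ with one cell, with $\Pi(G)>0$, and fix $p_*\in G$. Then
\[
I_j(G)=I_{j-1}(G)\,\frac{\bar p(Y_j)}{p_0(Y_j)},\qquad\text{where}\quad\bar p:=\frac1{I_{j-1}(G)}\int_Gp\,R_{j-1}(p)\,d\Pi(p).
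\]
The density $\bar p$ depends only on $Y_1,\dots,Y_{j-1}$ and is an average of elements of $G$. So $\|\bar p-p_*\|_1\le\epsilon^2$, and \eqref{eq:dist} gives $d_H(\bar p,p_0)\ge(M-1)\epsilon=\sqrt{7C}\,\epsilon$. Consequently
\[
\E_0\Big[\sqrt{I_j(G)}\Bigm|Y_1,\dots,Y_{j-1}\Big]=\sqrt{I_{j-1}(G)}\int\sqrt{\bar p\,p_0}\,dQ\le\sqrt{I_{j-1}(G)}\;e^{-7C\epsilon^2/2}.
\]
As $I_0(G)\le1$, induction yields $\E_0\sqrt{I_n(G)}\le e^{-7CT/2}$. Also $\E_0\sqrt{I_n(S^c)}\le\Pi(S^c)^{1/2}$. Subadditivity of the square root, with (b) and (c), now gives $\E_0\sqrt{I_n(A)}\le2e^{-5CT/2}$.

\emph{Ratio.} Since $I_n(A)/I\le1$, H\"older's inequality shows that
\[
\E_0\frac{I_n(A)}I\le\E_0\Big[\Big(\frac{I_n(A)}I\Big)^{1/3}\Big]\le\Big(\E_0\sqrt{I_n(A)}\Big)^{2/3}\big(\E_0I^{-1}\big)^{1/3}\le2e^{-CT}.\qedhere
\]
\end{proof}

\section{Tools for the proof of Theorem \ref{th:main}}\label{app:B}

\subsection{Dependence on the law of the shifts}

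\begin{proof}[Proof of Proposition \ref{pr:fourier}]
Put $b:=\ell w$. For fixed $y$, the map $t\mapsto L_{\theta\bullet t}(y)$ is the restriction to $\R$ of the entire $1$-periodic function
\[
F(z,y):=\exp\Big(\sum_{|k|\le\ell}\big(\bar\theta_ky_ke^{2\pi ikz}+\theta_k\bar y_ke^{-2\pi ikz}\big)-\|\theta\|^2\Big).
\]
Let $z=t+ih/(2\pi)$ with $t$ real and $h=\pm1/b$. The real part of the sum is $X_u(y)$, where $u_k:=\cosh(kh)\,(\theta\bullet t)_k$. By \eqref{eq:gauss},
\begin{equation}\label{eq:strip}
\int|F(z,y)|\,dQ(y)=e^{\|u\|^2-\|\theta\|^2}=\exp\Big(\sum_{|k|\le\ell}|\theta_k|^2\sinh^2(kh)\Big)\le e^2,
\end{equation}
because $|kh|\le1/w\le1$ and $\sinh^2x\le2x^2$ on $[-1,1]$.

Expand $F(t,y)=\sum_{m\in\Z}a_m(y)e^{2\pi imt}$; the series converges uniformly in $t\in\R$. By Cauchy's theorem and periodicity,
\[
a_m(y)=e^{mh}\int_0^1F\Big(t+\frac{ih}{2\pi},\,y\Big)e^{-2\pi imt}\,dt .
\]
Choosing $h$ of sign opposite to $m$, we deduce from \eqref{eq:strip} that $\|a_m\|_1\le e^2e^{-|m|/b}$.

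Now $p_{\theta,g}=\sum_ma_m\,\hat g(m)$, with $\hat g(0)=1$ and $\hat g(-m)=\overline{\hat g(m)}$. Therefore
\[
\|p_{\theta,g}-p_{\theta,g'}\|_1\le2e^2\sum_{m\ge1}e^{-m/b}\,|\hat g(m)-\hat g'(m)|\le2e^2\,b\,\big(\Delta_N(g,g')+2e^{-N/b}\big),
\]
where we split the sum at $N$ and used $\sum_{m\ge1}e^{-m/b}\le b$. Finally, $2e^2<15$.
\end{proof}

\subsection{Chi-square neighbourhoods}

\begin{proof}[Proof of Proposition \ref{pr:chi}]
Write $p':=p_{\theta',g'}$, $p:=p_{\theta,g}$ and $q:=p_{\theta,g'}$. For $r\ge1$, \eqref{eq:gauss} gives
\[
\int L_u^r\,L_v^{1-r}\,dQ=e^{r(r-1)\|u-v\|^2},
\]
and $(x_1,x_2)\mapsto x_1^rx_2^{1-r}$ is convex on $(0,\infty)^2$. Apply Jensen's inequality with $u=\theta'\bullet t'$ and $v=\theta\bullet t$, first for $r=2$ and $t'=t\sim g'$, then for $r=4$ and $(t',t)\sim g'\otimes g$. This yields
\[
\int\frac{p'^2}{q}\,dQ\le e^{2\|\theta-\theta'\|^2},\qquad\int\frac{p'^4}{p^3}\,dQ\le e^{12(\|\theta\|+\|\theta'\|)^2}.
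\]
Next, we have the pointwise bound
\[
\frac1p\le\frac1q+\frac{|p-q|^{1/2}}{p^{3/2}}.
\]
It is clear where $q\le p$. Elsewhere $x:=(q-p)/q$ lies in $(0,1)$, so $x\le\sqrt x\le\sqrt{(q-p)/p}$, and $1/p-1/q=x/p$. Multiply the bound by $p'^2$, integrate, and apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

\subsection{Fourier coefficients of the Dirichlet process}

\begin{proof}[Proof of Proposition \ref{pr:DP}]
The vector $(\hat g^0(m))_{1\le m\le N}\in\R^{2N}$ lies in the convex hull of the compact curve $\{(e^{2\pi imt})_{1\le m\le N}:t\in[0,1]\}$. By Carath\'eodory's theorem, it is a convex combination of $J\le2N+1$ points of this curve. So there is $g^*=\sum_{j\le J}\omega_j\delta_{z_j}\in\M$, with all $\omega_j>0$, such that $\Delta_N(g^*,g^0)=0$.

Put $v_j:=\omega_j/(\omega_j+\dots+\omega_J)$, so that $v_J=1$. Let $g_j^*$ and $g_j$ be the probability measures obtained from $g^*$ and from \eqref{eq:stick} by deleting the first $j-1$ terms and renormalising. With $g^*_{J+1}\in\M$ arbitrary,
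\[
g^*_j=v_j\delta_{z_j}+(1-v_j)g^*_{j+1},\qquad g_j=V_j\delta_{Z_j}+(1-V_j)g_{j+1}.
\]
Subtracting,
\[
g_j-g_j^*=(V_j-v_j)(\delta_{Z_j}-g_{j+1})+v_j(\delta_{Z_j}-\delta_{z_j})+(1-v_j)(g_{j+1}-g^*_{j+1}).
\]
Let $\eta:=\delta/(25N^2)$, and consider the event that $|V_j-v_j|\le\eta$ and $|Z_j-z_j|\le\eta$ for all $j\le J$. On this event,
\[
\Delta_N(g_j,g_j^*)\le(2+2\pi N)\eta+(1-v_j)\,\Delta_N(g_{j+1},g_{j+1}^*).
\]
Since $v_J=1$, it follows that $\Delta_N(g,g^0)=\Delta_N(g_1,g_1^*)\le J(2+2\pi N)\eta\le\delta$.

The density of $Z_j$ is bounded below on $[0,1]$, and that of $V_j$ is at least $a(1-x)^a$. An interval of length $\eta$ in $[0,1]$ thus has probability at least $c\eta$ for $Z_j$ and $c\eta^{a+1}$ for $V_j$, where $c\in(0,1]$ depends only on $\alpha$. By independence, the event has probability at least $(c^2\eta^{a+2})^{2N+1}$. As $\delta/N\le1/2$ and $\eta\ge(\delta/N)^7$, this is at least $(\delta/N)^{KN}$ for a suitable $K$.
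\end{proof}

\end{document}
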